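\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{notation}{Notation}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\V}{\mathbb V}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
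\title{The size threshold for nearly commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebraic set of pairs of $n\times n$ matrices with a diagonal commutator is $F$-pure for $n\le 10$ in all large characteristics, and that for $n\ge 12$ it is not $F$-pure in any characteristic. In large characteristic, its two components and their intersection are all $F$-regular if and only if $n\le 10$. We also show that the variety of commuting matrices does not have rational singularities when $n\ge 21$.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

We study how the singularities of the algebraic set of nearly commuting matrices depend on the size of the matrices. We begin with the notation and the known results.

\begin{notation}\label{not}
Let $n\ge3$, let $K$ be an algebraically closed field, and let $R=K[X,Y]$, where $X,Y$ are $n\times n$ matrices of indeterminates. Write $\mm$ for the homogeneous maximal ideal and $u_{ij}$ for the entries of $XY-YX$. Put $I=(u_{ij}\mid i\ne j)$ and $J=(u_{ij}\mid\text{all }i,j)$. The ideal $P=\Rad(J)$ is prime \cite{Ge}. Let $\Delta(X)$ be the discriminant of $X$, let $D(X)$ be the matrix with $(i,j)$ entry $(X^{j-1})_{ii}$, and let $\cP=\cP(X)=\det D(X)$.
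\end{notation}

\begin{theorem}[\cite{Kn}, \cite{Yo}, \cite{K18}]\label{known}
The $u_{ij}$ with $i\neq j$ form a regular sequence, and $I=P\cap Q$ for a second minimal prime $Q$. The polynomial $\cP$ is irreducible and generates $Q\cap K[X]$. The ideal $\Rad(P+Q)$ is prime and does not contain $\Delta(X)$.
\end{theorem}

\begin{theorem}[\cite{K18}]
If $n=3$ and $K$ has characteristic $p>0$, then $R/I$, $R/P$, $R/Q$ and $R/(P+Q)$ are $F$-pure.
\end{theorem}

Kadyrsizova conjectured in \cite{K18} that for all $n$ the ring $R/I$ is $F$-pure and the rings $R/P$, $R/Q$, $R/(P+Q)$ and $K[X]/(\cP)$ are $F$-regular. She later proved that $K[X]/(\cP)$ is $F$-pure \cite{K19}. Kadyrsizova and Yerlanov found that $R/I$ is not $F$-pure for $n=4$, $p=2$; see \cite{KY} and \cite[Theorem 1.1]{Ch}. So some small characteristics have to be excluded. Recently Sempliner and Yang proved the following, which our proofs do not use.

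\begin{theorem}[\cite{SY}]\label{SY}
In characteristic $0$ or $p>n$, the ring $R/J$ is normal and Cohen--Macaulay.
\end{theorem}

Our results are as follows. Throughout, $F$-regular means strongly $F$-regular.

\begin{theorem}\label{pos}
There is $p_0$ such that, for $n\le10$ and in every characteristic $p\ge p_0$, the ring $R/I$ is $F$-pure and $R/P$, $R/Q$, $R/(P+Q)$ are $F$-regular.
\end{theorem}

\begin{theorem}\label{neg}
Let $K$ have any characteristic $p>0$.
\begin{enumerate}
\item $R/I$ is not $F$-pure if $n\ge12$, or if $n=p=11$.
\item $R/(P+Q)$ is not $F$-rational if $n\ge11$.
\item $R/Q$ is not $F$-rational if $n\ge12$, and not $F$-injective if $n\ge13$.
\item $R/P$ is not $F$-rational if $n\ge21$, and not $F$-injective if $n\ge22$.
\end{enumerate}
\end{theorem}

Thus, for $p\ge p_0$, the three rings $R/P$, $R/Q$, $R/(P+Q)$ are all $F$-regular exactly when $n\le10$, and the $F$-purity of $R/I$ is decided for every $n\ne11$. We do not settle $F$-purity for $n=11$, $p\neq11$, and we have no explicit value of $p_0$.

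\begin{cor}\label{zero}
In characteristic zero, $R/P$, $R/Q$ and $R/(P+Q)$ all have rational singularities if and only if $n\le10$. The variety of commuting matrices does not have rational singularities if $n\ge21$.
\end{cor}

In view of Theorem~\ref{SY}, the last statement contradicts the assertion, in the abstract of the preprint \cite{CZ}, that the normalization of the commuting variety has rational singularities.

\begin{theorem}\label{hyp}
For every $n$, the ring $K[X]/(\cP)$ has rational singularities in characteristic zero, and is $F$-regular in all characteristics that are large enough in terms of $n$.
\end{theorem}

The closest precursor of Theorem~\ref{neg} known to us is the theorem of Sethuraman and \v Sivic that the jet schemes of the commuting scheme are reducible for large $n$ \cite{SS}. Obstructing $F$-purity by a valuation is the method of Hara and Watanabe \cite{HW}. The threshold comes from comparing $\lfloor n^2/4\rfloor$ with $3(n-1)$. The first number is the dimension of a Grassmannian, which also drives lower bounds for the number of subrings of $\mathbb Z^n$ (see \cite{KMT}). The factor $3$ corresponds to the index of the varieties of reductions of Iliev and Manivel \cite{IM}.

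\section{Failure of $F$-purity}

In this section we prove Theorem~\ref{neg}. Here $K$ has characteristic $p>0$ and $q=p^e$.

For a polynomial ring $T=K[z_1,\dots,z_m]$, let $\Phi_T^e$ be the additive map that sends $c\prod z_i^{k_i}$ to $c^{1/q}\prod z_i^{(k_i+1)/q-1}$ if all these exponents are integers, and to $0$ otherwise. It satisfies $\Phi_T^e(g^qh)=g\Phi_T^e(h)$, extends to localizations, and is the iterated Cartier operator on forms $h\,dz_1\wedge\dots\wedge dz_m$. Put
$$f=\prod_{i\ne j}u_{ij},\qquad \varphi^e(h)=\Phi_R^e(f^{q-1}h).$$
The map $\varphi=\varphi^1$ preserves $I$, $P$ and $Q$. We first collect the criteria that we need.

\begin{lem}\label{crit}
\begin{enumerate}
\item $R/I$ is $F$-pure if and only if $f^{q-1}\notin\mm^{[q]}$ for some $q>1$, if and only if $\varphi(R)=R$.
\item Let $(B,M)$ be one of $(R/P,Q/I)$, $(R/Q,P/I)$, $(R/(P+Q),R/(P+Q))$. If $B$ is $F$-rational and $c$ is a power of $\Delta(X)$, then $M=\sum_{e\ge0}\varphi^e(cM)$. In the first two cases, if $B$ is $F$-injective, then $\varphi(M)=M$.
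\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Fedder's criterion \cite{Fe}. For (2), note that $\varphi$ induces the trace of Frobenius on $\omega_{R/I}=R/I$. Apply $\operatorname{Hom}(-,R/I)$ to
$$0\to R/I\to R/P\oplus R/Q\to R/(P+Q)\to0.$$
This gives $\omega_{R/P}=Q/I$, $\omega_{R/Q}=P/I$ and an injection $R/(P+Q)\to\omega_{R/(P+Q)}$, all compatible with the traces. If $B$ is $F$-injective, its trace is surjective. If $B$ is $F$-rational, it is a domain and $\omega_B$ has no nonzero proper submodule stable under the trace \cite{Sm}. Finally, $c\neq0$ in $B$ by Theorem~\ref{known}.
\end{proof}

Let $a=\lfloor n/2\rfloor$ and $b=n-a$, and write matrices in blocks of sizes $a,b$. Substitute
$$w=\blk10Z1,\qquad X=x_0+w\blk AB0Dw^{-1},\qquad Y=y_0+w\blk{A'}{B'}{C'}{D'}w^{-1}.$$
Here $x_0,y_0$ and the entries of the blocks are indeterminates, except that $A_{11}=A'_{11}=0$. They generate a polynomial ring $S$ in $2n^2$ variables. Give weight $0$ to $x_0,y_0,Z,B,B'$, weight $1$ to $A,D,A',D'$, and weight $2$ to $C'$. The weights add up to $\sigma=2(n^2-1)-2ab$. Let $S'=S\otimes_{K[Z]}K(Z)$, and let $v(g)$ be the least weight of a term of $g\in S'$. The definition of $\Phi$ gives
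\begin{equation}\label{phi}
v(\Phi_S^e(g))+\sigma\ge (v(g)+\sigma)/q.
\end{equation}

The lower left block of $w^{-1}(dX)w$ is $dZ\,A-D\,dZ$. So the Jacobian $\rho$ of the substitution is, up to sign, the resultant of the characteristic polynomials of $A$ and $D$. It is nonzero and homogeneous of weight $ab$. Since the Cartier operator commutes with pullback of forms,
\begin{equation}\label{cart}
\rho\,\Phi_R^e(h)=\Phi_S^e(\rho h)\qquad(h\in R).
\end{equation}

\begin{definition}
Let $\Omega$ be an algebraic closure of $K(Z)$. An \emph{arc} is a $K(Z)$-algebra map $\gamma:S'\to\Omega[[t]]$ such that $\gamma(I)=0$, $\ord\gamma(\rho)=ab$, and $\ord\gamma(g)\ge v(g)$ for all $g$.
\end{definition}

Put $\kappa=n-1$ if $p\nmid n$ and $\kappa=n-2$ if $p\mid n$, and set
$$\alpha=2(n-1)+\kappa-ab.$$

\begin{lem}\label{key}
For every arc $\gamma$, every $h\in R$ and every $e\ge0$,
$$\ord\gamma(\varphi^e(h))+\alpha\ge(v(h)+\alpha)/q.$$
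\end{lem}

\begin{proof}
The traceless matrix $U=w^{-1}[X,Y]w$ has $v\ge3$ on its lower left block, $v\ge2$ on its diagonal blocks, and $v\ge1$ everywhere. Let $\mathfrak h\subset\mathfrak{sl}_n(K(Z))$ be the conjugate by $w^{-1}$ of the space of traceless diagonal matrices. The $u_{ij}$, $i\ne j$, are the values at $U$ of a basis of $\mathfrak h^\perp\subset\mathfrak{sl}_n^*$, a space of dimension $n^2-n$.

The forms in $\mathfrak h^\perp$ that do not involve the upper right block make up a subspace of dimension at least $n^2-n-ab$. Those that involve only the lower left block make up a subspace of dimension at least $ab-\kappa$. Indeed, $\dim\mathfrak h=n-1$, and $\mathfrak h$ contains the identity matrix if $p\mid n$. Take a basis of $\mathfrak h^\perp$ adapted to these subspaces, and let $f'$ be the product of its values at $U$. Then
$$v(f')\ge(n^2-n)+(n^2-n-ab)+(ab-\kappa)=\sigma+ab-\alpha.$$
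Modulo $I^{[q]}S'$, the element $f^{q-1}$ is a $K(Z)$-multiple of $f'^{\,q-1}$, since both generate the socle of $K(Z)[u_{ij}]/(u_{ij}^q)$. Also $\Phi_S^e(I^{[q]}S')\subseteq IS'$, and $\gamma$ kills $IS'$. Hence \eqref{phi} and \eqref{cart} give
$$\ord\gamma(\varphi^e(h))+ab+\sigma\ge\frac{(q-1)(\sigma+ab-\alpha)+v(h)+ab+\sigma}{q},$$
which is the assertion.
\end{proof}

We now construct arcs. Let $\xi$ be a diagonal matrix over $\Omega$ with distinct entries. For matrices $\Theta$ and $\eta$ over $\Omega[[t]]$ put
\begin{equation}\label{arc}
\lambda=\blk100t,\quad m=\blk1\Theta01,\quad g=w\lambda m,\quad X=t\,g\xi g^{-1},\quad Y=t\,g\eta g^{-1}.
\end{equation}
For $M$ over $\Omega[[t]]$, the blocks of $t\lambda M\lambda^{-1}$ have orders at least $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Moreover, $m\xi m^{-1}$ is block upper triangular with the same diagonal blocks as $\xi$. So \eqref{arc} defines an arc whenever $[X,Y]$ is diagonal, for instance when $\eta$ is diagonal.

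\begin{lem}\label{arcQ}
There is an arc with $\ord\gamma(u_{11})=3$.
\end{lem}

\begin{proof}
Let $E$ be a traceless diagonal matrix over $K$ with distinct nonzero entries. The matrix $N=t\lambda^{-1}w^{-1}Ew\lambda$ is defined over $\Omega[[t]]$. Its reduction $N_0$ modulo $t$ is supported on the lower left block, and all entries of that block are nonzero.

Consider the map $\Theta\mapsto\diag(m^{-1}Nm)$ to traceless diagonal matrices. Modulo $t$ it vanishes at $\Theta=0$. Its differential there sends the matrix unit $E_{ij}$, $i\le a<j$, to $(N_0)_{ji}(E_{jj}-E_{ii})$, so it is surjective. By Hensel's lemma, $m^{-1}Nm$ has zero diagonal for some $\Theta$. We can then solve $[\xi,\eta]=m^{-1}Nm$ over $\Omega[[t]]$, and \eqref{arc} gives $[X,Y]=t^3E$.
\end{proof}

Let $\mu_1,\dots,\mu_n$ be $n$ distinct monomials in two variables with the least possible sum of degrees, and call this sum $d(n)$.

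\begin{lem}\label{arcP}
There are an arc $\gamma$ and an element $h'\in Q$ with $\ord\gamma(h')=d(n)-\kappa$.
\end{lem}

\begin{proof}
Let $h=\det\big(\mu_j(X,Y)_{ii}\big)_{i,j}$. We first show that $h\in P+Q$. On the open subset of $\V(P)$ where $X$ is regular (that is, cyclic), each $\mu_j(X,Y)$ is a combination of $1,X,\dots,X^{n-1}$ with regular coefficients. So there $h$ is a multiple of $\cP(X)\in Q$. By symmetry, $h$ is a multiple of $\cP(Y)\in Q$ where $Y$ is regular.

The complement of these two open sets has codimension at least $2$ in $\V(P)$. Indeed, a component of the locus where $X$ is not regular contains, along with a general point $(X,Y)$, all pairs $(X,Y')$ with $Y'$ commuting with $X$. Some such $Y'$ is regular \cite{Gu}. The ideal $(P+Q)/P\cong\omega_{R/P}$ satisfies $S_2$, so it is the intersection of its localizations at primes of height one. Hence $h\equiv h'\pmod P$ for some $h'\in Q$.

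Now take \eqref{arc} with $\xi,\eta$ general diagonal matrices over $\Omega$. Then $\gamma(P)=0$, and
$$\gamma(h')=t^{d(n)}\det\big(\mu_j(\xi_{kk},\eta_{kk})\big)\det M,\qquad M_{ik}=(gE_{kk}g^{-1})_{ii}.$$
The first determinant is a nonzero constant. Write $\tilde Z=w-1$ and $\tilde\Theta=m-1$. Then
$$M_{ik}=\tr\big((E_{ii}+[E_{ii},\tilde Z])(E_{kk}+t^{-1}[\tilde\Theta,E_{kk}])\big).$$
Thus $M=1+t^{-1}\mathcal L$, where $\mathcal L$ is the Laplacian of the complete bipartite graph $K_{a,b}$ with edge weights $\tilde Z_{ji}\tilde\Theta_{ij}$. Choose $\Theta$ so that the weights are $1$ on a tree with $\kappa+1$ vertices and $0$ elsewhere. By the matrix-tree theorem, $\det M=(\kappa+1)t^{-\kappa}+{}$higher terms, and $p\nmid\kappa+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
(1) In the stated cases $\alpha<0$. By Lemma~\ref{key}, every element of $\varphi(R)$ has positive order along an arc. So $1\notin\varphi(R)$.

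For the remaining parts, note that $v(\Delta(X))>0$, and fix a power $c$ of $\Delta(X)$ with $v(c)+\alpha>0$. Lemma~\ref{key} gives
\begin{equation}\label{strict}
\ord\gamma(\varphi^e(ch))+\alpha>0\qquad\text{for all }e\ge0,\ h\in R.
\end{equation}

(2) For $n\ge11$ we have $\alpha\le0$. By \eqref{strict}, the homogeneous ideal $\sum_e\varphi^e(cR)$ is proper, hence contained in $\mm$. Now apply Lemma~\ref{crit}.

(3) If $R/Q$ is $F$-rational, Lemma~\ref{crit} and \eqref{strict} give $\ord\gamma(h)+\alpha>0$ for all $h\in P$. If $R/Q$ is $F$-injective, then $P=I+\varphi^e(P)$ for all $e$, and letting $e\to\infty$ in Lemma~\ref{key} gives $\ord\gamma(h)+\alpha\ge0$ for all $h\in P$. But Lemma~\ref{arcQ} gives $u_{11}\in P$ with
$$\ord\gamma(u_{11})+\alpha\le3n-\lfloor n^2/4\rfloor.$$
The right side is zero for $n=12$ and negative for $n\ge13$.

(4) Argue as in (3), using the element $h'\in Q$ of Lemma~\ref{arcP}. We have
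$$\ord\gamma(h')+\alpha=d(n)+2(n-1)-\lfloor n^2/4\rfloor.$$
For $n=21$ this is $70+40-110=0$. It decreases strictly from there on, because $d(n+1)-d(n)+2<\sqrt{2n}+2<n/2$ for $n\ge21$.
\end{proof}

\begin{rem}
Conjecture 7 of \cite{K18} predicts that any $n^2-n-1$ of the generators of $I$ define an $F$-regular ring. This fails for $n\ge12$ in every characteristic. For such an ideal the space $\mathfrak h$ has dimension $n$, so Lemma~\ref{key} holds with $\alpha=3n-ab\le0$, and the proof of (2) applies.
\end{rem}

\section{Counting lattices}

In this section and the next we work in characteristic zero. Let $\fg=M_n(\mathbb C)$. Let $\fa\subset\mathbb C[X]$ be the ideal of maximal minors of the $n^2\times n$ matrix with columns $1,X,\dots,X^{n-1}$. It is invariant under conjugation and vanishes on the matrices that are not regular. We bound its log canonical threshold.

\begin{theorem}\label{lct}
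We have $\lct(\fa)>1$ for all $n$, and $\lct(\fa)>2$ for $n\le10$.
\end{theorem}

Let $L$ be a non-archimedean local field of characteristic zero, with ring of integers $\cO$, uniformizer $t$, and residue field of size $q\ge n^2$. The algebra $L^n$ acts on itself coordinatewise; let $\pi_k$ be its $k$th idempotent. For a lattice $\Lambda\subset L^n$ put
$$\cA=\{x\in L^n\mid x\Lambda\subseteq\Lambda\}\subseteq\cO^n,\quad \delta=\operatorname{length}(\cO^n/\cA),\quad r_{ij}=\min_{x\in\cA}\val(x_i-x_j).$$
Two lattices are in the same \emph{class} if they differ by rescaling the coordinates. Write $[j]=\{1,\dots,j\}$. Each class has exactly one \emph{normalized} member, with a basis of the form $e_j+\sum_{i<j}z_{ij}e_i$, $j\in[n]$.

For $U\subseteq[n]$ let $\Lambda_U=\Lambda\cap L^U$, and let $\tau(U)$ be the valuation of the determinant of a basis of $\Lambda_U$. For $T\subset U$ and $k\in U\setminus T$, let $c(k,T,U)$ be the least $c$ such that $t^c\pi_k$ preserves the lattice $\Lambda_U/\Lambda_T\subset L^{U\setminus T}$. Comparing the intersection of this lattice with the $k$th axis and its projection to that axis, we get
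$$c(k,T,U)=\big(\tau(T\cup k)-\tau(T)\big)-\big(\tau(U)-\tau(U\setminus k)\big).$$

The \emph{type} of $\Lambda$ is the collection of the numbers $\delta$, $r_{ij}$ and $c(k,T,U)$. It depends only on the class. All these numbers lie in $[0,\delta]$, since $t^\delta\cO^n\subseteq\cA$. So the number of types with a given $\delta$ is bounded by a polynomial in $\delta$.

We average over all orderings of the coordinates. Let $r$ be the average of the $r_{ij}$, $i\neq j$, and let $m_i$ be the average of $\tau([i])-\tau([i-1])$. The average of $c(k,T,U)$ over $|T|=i-1$, $|U|=j$ is then $m_i-m_j$. Put $M_d=\max_i(m_i-m_{i+d})$.

\begin{lem}\label{lower}
$\delta\ge\sum_{d=1}^{n-1}\max(r,M_d)$.
\end{lem}

\begin{proof}
Fix an ordering. Let $\nu_k$ be the least valuation of $x_k$ over all $x\in\cA$ with $x_1=\dots=x_{k-1}=0$. Then $\delta=\sum_k\nu_k$. Let $k=d+1\ge2$. Clearly $\nu_k\ge r_{1k}$. For $i\le n-d$ put $U=[i+d]$ and $T=U\setminus[k]$. An element $x$ as above acts on $\Lambda_U/\Lambda_T$ as $x_k\pi_k$, so $\nu_k\ge c(k,T,U)$. Hence the average of $\nu_k$ is at least $r$ and at least $m_i-m_{i+d}$.
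\end{proof}

The next count combines the usual coordinatewise bounds for affine Springer fibers \cite{KL} and for Mirkovi\'c--Vilonen cycles \cite{Ka}.

\begin{lem}\label{count}
The number of classes of a given type is at most $2q^\beta$, where
$$\beta=\delta-(n-1)r+\sum_{i<j}\min(m_i-m_j,r).$$
\end{lem}

\begin{proof}
Call $x\in\cO^n$ \emph{good} if $\val(x_i-x_j)=r_{ij}$ for all $i\ne j$. Normalize Haar measure so that $\cO^n$ has volume $1$. The good elements lie in the lattice $\{x\in\cO^n\mid\val(x_i-x_j)\ge r_{ij}\}$. Its volume is at most $q^{-(n-1)r}$, by the argument with $\nu_k\ge r_{1k}$ above. For $\Lambda$ of the given type, $\cA$ has volume $q^{-\delta}$, and a proportion at least $1-\binom n2/q\ge\frac12$ of it is good. By double counting, it suffices to show that a fixed good $x$ preserves at most $q^{\sum_{i<j}\min(m_i-m_j,r)}$ classes of the given type.

Fix an ordering and count normalized lattices. Given $\Lambda_{[j-1]}$, the lattice $\Lambda_{[j]}$ is determined by the class $\phi\in L^{[j-1]}/\Lambda_{[j-1]}$ such that $e_j+\phi\in\Lambda$. We choose successively, for $i=j-1,\dots,1$, the image $\phi_i$ of $\phi$ in $L^{[j-1]}/(\Lambda_{[j-1]}+L^{[i-1]})$. It must satisfy
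$$(x-x_j)\phi_i=0,\qquad t^{c_{ij}}\phi_i=0,\qquad\text{where }c_{ij}=c(j,[i-1],[j]).$$
Two choices of $\phi_i$ with the same $\phi_{i+1}$ differ by $ze_i$ with $z\in L/\cO$, and $z$ is killed by $x_i-x_j$ and by $t^{c_{ij}}$. So there are at most $q^{\min(c_{ij},r_{ij})}$ choices.

The number of classes is therefore at most $q^{\sum_{i<j}\min(c_{ij},r_{ij})}$, for every ordering. Some ordering gives an exponent no larger than the average, and the average is at most $\sum_{i<j}\min(m_i-m_j,r)$.
\end{proof}

\begin{lem}\label{ten}
If $n=10$, then $\beta\le\frac{55}{19}\delta$.
\end{lem}

\begin{proof}
The sum of $m_i-m_j$ over the pairs with $1\le j-i\le4$ is
$$4(m_1-m_{10})+3(m_2-m_9)+2(m_3-m_8)+(m_4-m_7).$$
This is also the sum of $m_i-m_j$ over the ten pairs
$$(1,10),\ (1,10),\ (1,9),\ (2,10),\ (1,8),\ (3,10),\ (2,8),\ (3,9),\ (2,7),\ (4,9).$$
So it is at most $2(M_5+\dots+M_9)$, which is at most $2(\delta-4r)$ by Lemma~\ref{lower}. Use the bound $r$ for the $15$ pairs with $j-i\ge5$. This gives
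$$\beta\le\delta-9r+15r+2(\delta-4r)=3\delta-2r.$$
Using $r$ for all $45$ pairs gives $\beta\le\delta+36r$. Adding $18$ times the first bound to the second, we get $19\beta\le55\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lct}]
For $s=1,2$ let $\mathcal I_s=\int\|\fa(X)\|^{-s}dX$. The integral is over the $X\in M_n(\cO)$ with distinct eigenvalues in $L$, and $\|\fa(X)\|$ is the largest absolute value of the minors generating $\fa$.

Write $X=gxg^{-1}$ with $x$ diagonal, and put $\Lambda=g^{-1}\cO^n$. Then $X$ is integral if and only if $x\in\cA$. In that case $\cA\cong L[X]\cap M_n(\cO)$ is a direct summand of $M_n(\cO)$. So
$$\|\fa(X)\|=[\cA:\cO[x]]^{-1}=|V(x)|\,q^{\delta},$$
where $V$ is the Vandermonde determinant. By Weyl's integration formula and the Iwasawa decomposition, $\mathcal I_s$ is a constant multiple of
$$\sum_{\text{classes}}q^{-s\delta}\int_{\cA}|V(x)|^{2-s}\,dx.$$

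For $s=1$, each term is at most $q^{-2\delta-\binom n2r}$, while $\beta\le\delta+\binom n2r$. There are only polynomially many types for each $\delta$, so $\mathcal I_1<\infty$. For $s=2$ the sum is $\sum q^{-3\delta}$. It converges for $n=10$ by Lemmas~\ref{count} and~\ref{ten}, since $55/19<3$. It then converges for $n<10$, since $\Lambda\mapsto\Lambda\oplus\cO$ is injective on classes and preserves $\delta$.

It remains to show that $\lct(\fa)\le s$ forces $\mathcal I_s=\infty$ for some $L$. Take a divisor $E$ over $\fg$, defined over $\overline{\mathbb Q}$, whose log discrepancy satisfies $A(E)\le s\ord_E\fa$. Choose a smooth variety $W$ and a generically finite map $W\to\fg$ such that the eigenvalues of $X$ are regular functions on $W$, and some prime divisor $E'\subset W$ lies over $E$. Let $e$ be the ramification index. Along $E'$, the Jacobian has order $eA(E)-1$ and $\fa$ has order $e\ord_E\fa$.

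Choose $L$ so that these data and a general point of $E'$ are defined over $L$. Near that point, the pullback of $\|\fa\|^{-s}dX$ is at least a constant times $|z|^{-1}$ times Haar measure, where $z$ is a local equation of $E'$. So it is not integrable. The points of $W(L)$ map to matrices with eigenvalues in $L$, and $\fa$ is homogeneous, so after rescaling we get $\mathcal I_s=\infty$.
\end{proof}

\section{Singularities of the hypersurface $\cP=0$}

We use the terms lc, klt and plt as in \cite{KM}, together with the following facts.
\begin{enumerate}
\item[(a)] The boundary divisor of a plt pair is normal and klt, and klt singularities are rational. A hypersurface with rational singularities in a smooth variety gives a plt pair. A pair is lc near a smooth boundary divisor if its restriction to that divisor is lc \cite[5.22, 5.24, 5.50, 5.51]{KM}.
\item[(b)] The log canonical threshold at a point does not increase when we restrict to a smooth subvariety or pass to weighted initial forms. It is additive for ideals in disjoint sets of variables \cite{Mu}. Rational singularities deform \cite{El}.
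\item[(c)] If an ideal $\fb$ on a smooth variety defines a local complete intersection of codimension $k$ with rational singularities, then the only lc centers of $\fb^k$ are the components of $\V(\fb)$ \cite{EM}.
\end{enumerate}

Let $G=GL_n(\mathbb C)$. For an $n$-dimensional subspace $\fc\subset\fg$ containing the identity, let $p_\fc(g)$ be the determinant of the map $\fc\to\mathbb C^n$, $\xi\mapsto\diag(g\xi g^{-1})$. It is defined up to a constant. If $\mathfrak t$ is the space of diagonal matrices and $x\in\mathfrak t$, then
\begin{equation}\label{vand}
\cP(gxg^{-1})=V(x)\,p_{\mathfrak t}(g).
\end{equation}

\begin{lem}\label{fiber}
The function $p_\fc$ is nonzero and $(G,\operatorname{div}p_\fc)$ is lc. This pair is plt if every element of $\fc$ is diagonalizable.
\end{lem}

\begin{proof}
Let $\fc_0$ be the traceless part of $\fc$. On $G\times(\fc_0\setminus0)$, let $\fb$ be the ideal of the diagonal entries of $g\xi g^{-1}$. It has $n-1$ generators. Put $\mathcal Z=\V(\fb)$.

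\emph{Step 1. The scheme $\mathcal Z$ has codimension $n-1$, and $\fb^{n-1}$ is lc. In the diagonalizable case $\mathcal Z$ has rational singularities.}

After conjugating $\fc$, we may work at a point $(1,\xi)$, where $\xi\ne0$ has zero diagonal. Join $i$ and $j$ when $\xi_{ij}\neq0$ or $\xi_{ji}\ne0$. The connected components of this graph split $\xi$ into diagonal blocks $\xi_1,\dots,\xi_s$, and we may assume $\xi_1\ne0$. Choose a spanning tree in each component, with edges $(i,j)$ oriented so that $\xi_{ij}\ne0$.

Fix $\xi$ and restrict to $g=1+\eta$, where $\eta$ has only the following entries:
\begin{itemize}
\item $\eta_{ji}$, of weight $2$, for each tree edge $(i,j)$;
\item all entries of the blocks $\eta^{1k}$ and $\eta^{k1}$, of weight $1$, for $2\le k\le s$.
\end{itemize}
The terms of $\diag(g\xi g^{-1})$ of weight at most $2$ are $\sum\xi_{ij}\eta_{ji}(E_{jj}-E_{ii})$ plus quadrics in the variables of weight $1$. So $n-s$ of the initial forms solve for the tree variables. The other $s-1$ can be taken to be the traces of the blocks $k\ge2$, namely
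$$\tr\big(\eta^{k1}(\eta^{1k}\xi_k-\xi_1\eta^{1k})\big).$$
These are quadrics in disjoint sets of variables. The $k$th has rank $2b_k$, where $b_k$ is the rank of $\zeta\mapsto\zeta\xi_k-\xi_1\zeta$.

Since $\xi_1$ is nonzero and traceless, it is not scalar. So $b_k\ge1$, and each quadric is lc. If $\xi$ is diagonalizable, $b_k$ counts the pairs consisting of an eigenvalue of $\xi_1$ and a different eigenvalue of $\xi_k$, with multiplicity. If $\xi_k$ has size at least $2$, then $b_k\ge2$. If it has size $1$, then $\xi_k=0$, and again $b_k\ge2$, because $\xi_1$ has at least two nonzero eigenvalues. Quadrics of rank at least $4$ have rational singularities. Step 1 now follows from (b).

\emph{Step 2.} We have $\dim\mathcal Z\le\dim G$, and the nonempty fibers of $\mathcal Z\to G$ are punctured linear spaces. So $p_\fc\ne0$.

Let $v$ be a divisorial valuation on $G$. Over its valuation ring, put the map from $\fc_0$ to traceless diagonal matrices in Smith normal form, with exponents $e_1,\dots,e_{n-1}$. Let $e=\max e_i$. Extend $v$ to a valuation $v'$ on $G\times\fc_0$ by giving the corresponding coordinates on $\fc_0$ the weights $e-e_i$. One weight is zero, so the center of $v'$ is not contained in $G\times0$. We have $v'(\fb)=e$ and $A(v')=A(v)+\sum(e-e_i)$. Hence
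$$A(v)-v(p_\fc)=A(v')-(n-1)v'(\fb)\ge0,$$
and the pair is lc.

In the diagonalizable case, (c) shows that equality forces the center of $v$ to be the image of a component of $\mathcal Z$. These components are disjoint, since $\mathcal Z$ is normal. The map $\mathcal Z/\mathbb C^*\to G$ is proper with connected fibers, so their images are disjoint closed sets covering $\V(p_\fc)$. Each image is therefore a divisor, and the pair is plt.
\end{proof}

Let $H=\V(\cP)\subset\fg$.

\begin{lem}\label{plt}
Let $k\in\{0,1\}$ and suppose that $\lct(\fa)>1+k$. Then $(\fg,H+\fa^k)$ is plt.
\end{lem}

\begin{proof}
Where $\Delta\ne0$, the ideal $\fa$ is trivial and the map $(g,x)\mapsto gxg^{-1}$ from $G\times\mathfrak t$ is smooth and surjective. So the pair is plt there, by \eqref{vand} and Lemma~\ref{fiber}. To exclude lc centers inside $\V(\Delta)$, it suffices to show that $(\fg,H+\fa^k+\epsilon\operatorname{div}\Delta)$ is lc for some $\epsilon>0$. We check this after pulling back by the smooth surjection $G\times\fg\to\fg$, $(g,X)\mapsto gXg^{-1}$.

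Let $\pi:W\to\fg$ be a log resolution of $\fa\cdot(\Delta)$, with $\fa\cO_W=\cO_W(-E)$. The map $X\mapsto\operatorname{span}(1,X,\dots,X^{n-1})$ extends to a morphism $y\mapsto\fc(y)$ from $W$ to the Grassmannian, and each $\fc(y)$ contains the identity. On $G\times W$, the divisor of $\cP(gXg^{-1})$ is $E+\mathcal D$, where $\mathcal D$ is defined by $p_{\fc(y)}(g)$. So the crepant pullback of our boundary is $\mathcal D+B$, with
$$B=(1+k)E+\epsilon\,\pi^*\operatorname{div}\Delta-K_{W/\fg}.$$
The divisor $B$ comes from $W$ and has simple normal crossings. By hypothesis its coefficients are less than $1$ for small $\epsilon$.

Near a point $y\in W$ we thus have $B\le\sum_i\operatorname{div}y_i$ for some local coordinates $y_i$. The restriction of $\mathcal D$ to $G\times\{y\}$ is lc by Lemma~\ref{fiber}. Applying (a) to one coordinate at a time, we see that $\mathcal D+\sum_i\operatorname{div}y_i$ is lc near $G\times\{y\}$.
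\end{proof}

By \cite{Sm}, \cite{Ha} and \cite{MS}, a variety in characteristic zero has rational singularities if and only if its reductions are $F$-rational for all large $p$. For Gorenstein rings, $F$-rationality is equivalent to $F$-regularity.

\begin{proof}[Proof of Theorem~\ref{hyp}]
By Theorem~\ref{lct}, Lemma~\ref{plt} with $k=0$, and (a), the hypersurface $H$ has rational singularities. Now reduce modulo $p$.
\end{proof}

For an $n$-tuple $\ell=(\ell_1,\dots,\ell_n)$ of linear forms on matrices, put $\cP_\ell(X)=\det\big(\ell_i(X^{j-1})\big)$. These polynomials generate $\fa$.

\begin{lem}\label{ci}
If $n\le10$ and $\ell$ is general, then $\V(\cP,\cP_\ell)\subset\fg$ is a complete intersection with rational singularities.
\end{lem}

\begin{proof}
By Theorem~\ref{lct} and Lemma~\ref{plt}, the pair $(\fg,H+\fa)$ is plt. By adjunction, $(H,\fa\cO_H)$ is klt. Let $H'\to H$ be a log resolution with $\fa\cO_{H'}=\cO_{H'}(-E)$, and define $\fc(y)$ on $H'$ as before. The divisor $E-K_{H'/H}$ has coefficients less than $1$. In particular $E$ is exceptional, so $\V(\fa)$ has codimension at least $2$ in $H$.

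Let $\mathcal M$ be the affine space of all $\ell$. On $\mathcal M\times H'$, the divisor of $\cP_\ell$ is $E$ plus the divisor of $\det(\ell|_{\fc(y)})$. Locally on $H'$, a linear change of coordinates on $\mathcal M$ turns the latter into the determinant of a generic $n\times n$ matrix, which has rational singularities. So the crepant pullback of $(\mathcal M\times H,\operatorname{div}\cP_\ell)$ is locally a product of a plt pair and a klt pair, and $(\mathcal M\times H,\operatorname{div}\cP_\ell)$ is plt. By (a), its boundary has rational singularities. The same then holds for the general fiber of this boundary over $\mathcal M$.
\end{proof}

\section{$F$-purity and $F$-regularity for $n\le10$}

We now pass from $\V(\cP,\cP_\ell)$ to pairs of matrices by eliminating $Y$.

\begin{lem}\label{elim}
In characteristic $p$, for every $q=p^e$,
$$f^{q-1}\prod_{i=1}^n\ell_i(Y)^{q-1}\equiv(\cP\,\cP_\ell)^{q-1}\prod_{i,j}y_{ij}^{q-1}\pmod{\mm^{[q]}}.$$
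\end{lem}

\begin{proof}
A linear substitution $T$ acts on the socle of $K[Y]/(y_{ij}^q)$ by $(\det T)^{q-1}$. Indeed, it acts by a polynomial character, and this is the value on diagonal matrices. For $q=p$ this is Glynn's identity \cite{Gly}. So it suffices to show that the linear map
$$T_X:Y\mapsto\big((u_{ij})_{i\ne j},\ \ell_1(Y),\dots,\ell_n(Y)\big)$$
has determinant $\pm\cP\,\cP_\ell$. This is a polynomial identity over $\mathbb Z$, so we may take $X=gxg^{-1}$ over $\mathbb C$ with $x$ diagonal.

The map $\operatorname{Ad}g$ has determinant $1$, and $T_X\circ\operatorname{Ad}g$ is block triangular. Its determinant is $\pm V(x)^2$ times $\det\big(\ell_i(gE_{kk}g^{-1})\big)$ times the principal minor of $\operatorname{Ad}g$ on the off-diagonal positions. By Jacobi's formula, this minor equals the principal minor of $\operatorname{Ad}g^{-1}$ on the diagonal positions, which is $p_{\mathfrak t}(g)$. Now use \eqref{vand} and the equality $\cP_\ell(X)=V(x)\det\big(\ell_i(gE_{kk}g^{-1})\big)$.
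\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Fix $n\le10$. Let $c_1$ be the upper left minor of $D(X)$ of size $n-1$, and let $c_2$ be a nonzero partial derivative of $\cP$. Put $c=\Delta c_1c_2\in\mathbb Z[X]$. Both $c_i$ are nonzero and of smaller degree than $\cP$, so $c\notin(\cP)$ over $\mathbb C$ by Theorem~\ref{known}.

Choose a general $\ell$ with integer coefficients. Then Lemma~\ref{ci} applies. Moreover, $\cP_\ell$ vanishes on no component of $H\cap\V(c)$, since $\V(\fa)$ has codimension at least $2$ in $H$. Hence $c\notin(\cP,\cP_\ell)$.

For all large $p$, the graded complete intersection $K[X]/(\cP,\cP_\ell)$ is therefore an $F$-regular domain in which $c\ne0$. So for some $q>1$ the polynomial $c(\cP\cP_\ell)^{q-1}$ does not lie in $(x_{ij}^q)$. Lemma~\ref{elim} gives
\begin{equation}\label{glass}
cf^{q-1}\notin\mm^{[q]}.
\end{equation}
In particular, $R/I$ is $F$-pure by Lemma~\ref{crit}.

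Next we check that $R/P$, $R/Q$ and $R/(P+Q)$ become regular after inverting $c$. Where $\Delta(X)\ne0$, the map $Y\mapsto[X,Y]$ has constant rank, and its image is $\{U\mid\tr(UX^k)=0,\ 0\le k<n\}$. So there $\operatorname{Spec}R/I$ is an affine bundle over the scheme of pairs $(X,d)$, where $d$ is a row vector with $d\,D(X)=0$. After inverting $c_1$, row and column operations bring $D(X)$ to the form $\diag(1,\dots,1,\cP)$. The base becomes $\operatorname{Spec}K[X]_c[s]/(s\cP)$. Its two components $s=0$ and $\cP=0$ and their intersection are smooth, because $c_2$ is inverted. Their preimages are defined by $P$, $Q$ and $P+Q$.

Let $\mathfrak q$ be one of $P$, $Q$, $P+Q$. Since $\varphi^e$ preserves $\mathfrak q$, we have $f^{q-1}\in\mathfrak q^{[q]}:\mathfrak q$. By \eqref{glass}, the map $R/\mathfrak q\to F^e_*(R/\mathfrak q)$ that sends $1$ to $c$ splits. In particular, $c$ is a nonzerodivisor on $R/\mathfrak q$. As $(R/\mathfrak q)_c$ is regular, $R/\mathfrak q$ is $F$-regular by Glassbrenner's criterion \cite{Gl}.
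\end{proof}

\begin{proof}[Proof of Corollary~\ref{zero}]
The primes $P$ and $Q$ are defined over $\mathbb Q$. For large $p$ their reductions remain prime over $\overline{\mathbb F}_p$, so they are the ideals $P$ and $Q$ in characteristic $p$. Apply Theorems~\ref{pos} and~\ref{neg} together with \cite{Sm}, \cite{Ha}, \cite{MS}.
\end{proof}

\section{Conjectures}

We end with the cases that remain open. For $n=11$ and $p\ne11$, the number $\alpha$ of Section 2 is exactly zero, so that obstruction to $F$-purity disappears. Lemmas~\ref{lower} and~\ref{count} alone do not give $\beta\le3\delta$ for $n=11$, so our positive argument does not reach this case either.

\begin{conjecture}
For $n=11$ we have $\lct(\fa)=2$, and $R/I$ is $F$-pure for all large $p$.
\end{conjecture}

For the variety of commuting matrices taken alone, our results leave open the range $11\le n\le20$.

\begin{conjecture}
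In characteristic zero, the variety of commuting matrices has rational singularities if and only if $n\le20$.
\end{conjecture}

\end{document}
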